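\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tl}{\underline T}
\newcommand{\Tu}{\overline T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cl}{cl}

\title{\Large A short proof that reflected diffusion models adapt to low-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

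\begin{document}
\maketitle

\begin{abstract}
Holk, Strauch and Trottner showed that a reflected diffusion model on $[0,1]^D$, trained by denoising score matching over sparse ReLU networks, learns an $\alpha$-smooth density on a $d$-dimensional affine subspace at the $1$-Wasserstein rate $n^{-(\alpha+1-\delta)/(2\alpha+d)}$. We give a short, self-contained proof. The score is approximated by applying one cubature rule to the data distribution at large times and to the Gaussian kernel at small times. Near the boundary of the support, Descartes' rule of signs recovers the density from a local polynomial. No pointwise estimate for the forward density or its score is needed. For $d\ge2$ we obtain the full theorem, with networks of depth $O(\log n)$ and weights in $[-1,1]$. For $d=1$ we show that no estimator attains the stated rate for small $\delta$, and we prove the corrected rate $n^{-1/2+\delta}$.
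\end{abstract}

\section{Introduction}

A diffusion model adds noise to the data, estimates the score of the noisy distribution, and uses the estimate to run the noising process backwards. When the data lie in a bounded domain, reflection at the boundary keeps both processes inside it \cite{lou,fishman}. The statistical question is how close the generated distribution is to the target, and whether the answer depends on the ambient dimension $D$ or only on the dimension $d$ of the data.

For Gaussian noise, Oko, Akiyama and Suzuki \cite{oko} obtained nearly optimal $1$-Wasserstein rates, also for data on a subspace. Extensions to curved manifolds are given in \cite{tang,azangulov,fu}, and a proof for full-dimensional data based on regularity of the score is given in \cite{steph}. Reflected models were analysed by Holk, Strauch and Trottner, first for densities with full support \cite{holk24} and then for densities on a subspace \cite{holk26}. The main theorem of \cite{holk26} is the subject of this paper. Its original proof, the only one we know of, uses pointwise bounds on the forward density and the score, Li--Yau inequalities, chaining for Brownian paths, adaptive approximation in Besov spaces and Chebyshev interpolation in time. We use none of these. The simplification has three sources.
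\begin{itemize}
\item Errors are measured by a \emph{subadditive divergence}. The sum over reflections, the directions normal to the data and the small denominators of the score are then dealt with by one short lemma.
\item The unreflected forward density is a convolution of two measures, and we \emph{discretise one of the two factors}. The resulting finite sum is explicit in space and time, and is valid for the density and its gradient at once.
\item Close to the boundary of the support, the density is, up to a small error, \emph{a fixed piecewise linear function of a local polynomial}. The network therefore never has to represent the boundary.
\end{itemize}
We keep the hybrid argument of \cite{oko,holk26} for the Wasserstein distance, and shorten it by using second moments instead of tail bounds. Other borrowed ideas are credited where they occur and in Section~\ref{sec:discussion}.

\paragraph{Forward reflected diffusion}
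Write $\X=[0,1]^D$ and let $\mu$ be a probability measure on $\X$. The forward process solves
\[
\mathrm dX_t=\mathrm dB_t+\mathbf n(X_t)\dd L_t,\qquad X_0\sim\mu,
\]
where $B$ is a Brownian motion. The last term is the normal reflection. It is continuous and of bounded variation, and its $k$-th coordinate can increase only while $X^k=0$ and decrease only while $X^k=1$. We denote the transition density by $q_t(y,\cdot)$, the density of $X_t$ by $p_t$, and the score by $s_0(x,t)=\nabla\log p_t(x)$.

\paragraph{Generative sampling}
With $\beta=1/(2\alpha+d)$, we take the time horizons of \cite{holk26},
\begin{equation}\label{eq:T}
\Tl=D^{-1}n^{-2(\alpha+1)\beta},\qquad
\Tu=\frac8{\pi^2}\log\Big(\frac{8D^{3/2}}{\pi}\,n^{(\alpha+1)\beta}\Big).
\end{equation}
For a bounded measurable $s\colon\X\times[\Tl,\Tu]\to\R^D$, the sampler solves
\begin{equation}\label{eq:back}
\mathrm d\overline X^s_r=s(\overline X^s_r,\Tu-r)\dd r+\mathrm d\overline B_r+\mathbf n(\overline X^s_r)\dd\overline L_r,\qquad 0\le r\le\Tu-\Tl,
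\end{equation}
starting from the uniform distribution on $\X$. Let $\mu^s$ be the law of its final value. The error criterion is $\cW_1(\mu,\mu^s)=\sup_f\int f\dd(\mu-\mu^s)$, the supremum being over $1$-Lipschitz functions.

\paragraph{Score estimation}
Let $t_i=\Tl c^i$, where $c\in(1,2]$, $t_K=\Tu$ and $K\asymp\log n$. Put $I_i=[t_{i-1},t_i]$ and $\tau_i=t_i\wedge1$. The denoising loss and the score error on $I_i$ are
\begin{align*}
L^{(i)}_s(y)&=\int_{I_i}\E\big[|s(X_t,t)-\nabla\log q_t(y,X_t)|^2\,\big|\,X_0=y\big]\dd t,\\
\cE_i(s)&=\int_{I_i}\E|s(X_t,t)-s_0(X_t,t)|^2\dd t,
\end{align*}
where gradients of $q_t$ refer to its second argument. Given independent observations $Y_1,\dots,Y_n\sim\mu$ and network classes $\cS_i$, the estimator $\widehat s_n$ is defined on $[t_{i-1},t_i)$ as any measurable minimiser of $\sum_jL_s^{(i)}(Y_j)$ over $s\in\cS_i$.

\paragraph{Assumptions and main result}
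The hypotheses are those of \cite{holk26}. Below, $(\partial M)_r$ is the $r$-neighbourhood of the relative boundary of $M$.
\begin{enumerate}[label=($\mathcal H$\arabic*)]
\item\label{H1} The support $M\subset\X$ of $\mu$ is a closed connected subset of $v_0+A\R^d$, where $v_0\in\X$ and $A^\top A=I_d$. Relative to this space it has non-empty interior and Lipschitz boundary. For some $c_0\ge d$, small balls of radius $r$ centred in $M$ have $\mu$-mass $\gtrsim r^{c_0}$ and meet $M$ in $d$-volume $\gtrsim r^d$.
\item\label{H2} The measure $\mu$ has a density $p_0\in H_0^\alpha(M)$, for an integer $\alpha>d/2$. Moreover $p_0\le p_{\max}$ on $M$, and $p_0\ge p_{\min}>0$ on $M\setminus(\partial M)_{\eps_M/2}$.
\item\label{H3} The restriction of $p_0$ to $M\cap(\partial M)_{\eps_M}$ is of class $C^\kappa$, where $\kappa=d(c_0-d)/2+d+3\alpha+2$.
\end{enumerate}
A fourth hypothesis of \cite{holk26}, that $M$ does not touch $\partial\X$, will not be needed.

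\begin{theorem*}[informal]
Under \ref{H1}--\ref{H3}, for every $\delta>0$ there are classes of sparse ReLU networks for which $\E\,\cW_1(\mu,\mu^{\widehat s_n})\lesssim n^{-\frac{\alpha+1-\delta}{2\alpha+d}}$ if $d\ge2$, and $\E\,\cW_1(\mu,\mu^{\widehat s_n})\lesssim n^{-\frac12+\delta}$ if $d=1$.
\end{theorem*}

The precise version is Theorem~\ref{thm:main}. The statement in \cite{holk26} does not exclude $d=1$, but its exponent then exceeds $1/2$ for $\delta<1/2$. Proposition~\ref{prop:one} shows that no estimator achieves this, so the correction is unavoidable.

Throughout, $n$ is large. Implicit constants may depend on $D$, $\mu$, $\delta$ and the constants above, but not on $n$, $i$ or $t$.

\paragraph{Organisation of the paper}
Section~\ref{sec:prob} collects three elementary facts about reflected Brownian motion. Section~\ref{sec:rate} states the error decomposition and the approximation theorem, and deduces the main result. Section~\ref{sec:discussion} treats the case $d=1$ and related work. The remaining proofs are in the appendices.

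\section{Probabilistic preliminaries}\label{sec:prob}

The results of this section are classical and hold for every initial law on $\X$. Proofs are included in Appendix~\ref{app:prob}.

Let $\gamma_t$ be the density of $N(0,tI_D)$ and let $Z\sim N(0,I_D)$. Let $\Gamma$ be the group of maps $gx=J_gx+2k$, where $k\in\mathbb Z^D$ and $J_g$ is diagonal with entries $\pm1$. The cubes $g\X$, $g\in\Gamma$, tile $\R^D$. The first lemma is the method of images, on which \cite{holk26} is also based.

\begin{lemma}\label{lem:images}
For $x,y\in\X$ and $t>0$,
\[
q_t(y,x)=\sum_{g\in\Gamma}\gamma_t(gx-y)=\prod_{k=1}^D\Big(1+2\sum_{j\ge1}e^{-\pi^2j^2t/2}\cos(\pi jx_k)\cos(\pi jy_k)\Big).
\]
In particular, $p_t(x)=\sum_g\pi_t(gx)$ with $\pi_t=\mu*\gamma_t$, and $\|p_t-1\|_\infty\lesssim e^{-\pi^2t/2}$ for $t\ge1$.
\end{lemma}

The next bound is the only information about the size of the score that we need.

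\begin{lemma}\label{lem:moments}
If $\psi\colon[0,\infty)\to[0,\infty)$ is convex and non-decreasing, then $\E\,\psi(\sqrt t\,|s_0(X_t,t)|)\le\E\,\psi(|Z|)$. In particular, $\E|s_0(X_t,t)|^2\le D/t$.
\end{lemma}

Let $\PP^s$ be the law of the solution of \eqref{eq:back} when it is started from $p_{\Tu}$ instead of the uniform distribution. We index the path by the noise level and write $\xi_t$ for its position at time $\Tu-t$. Thus $\xi_{\Tu}$ is the starting point and $\xi_{\Tl}$ is the output.

\begin{lemma}\label{lem:paths}
For bounded measurable $s,s'$ and $t\in[\Tl,\Tu]$:
\begin{enumerate}[label=(\alph*)]
\item under $\PP^{s_0}$, the variable $\xi_t$ has density $p_t$;
\item $\KL(\PP^s\,\|\,\PP^{s'})=\frac12\int_{\Tl}^{\Tu}\E^s|(s-s')(\xi_r,r)|^2\dd r$;
\item $\E^s|\xi_{\Tl}-\xi_t|^2\lesssim t+\E^s\big(\int_{\Tl}^t|s(\xi_r,r)|\dd r\big)^2$, and $\E|X_t-X_0|^2\lesssim t$.
\end{enumerate}
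\end{lemma}

\section{Wasserstein rate}\label{sec:rate}

As in \cite{holk26}, $\Phi(L,W,S,B)$ denotes the set of networks $A_L\sigma_{b_L}\cdots A_1\sigma_{b_1}A_0$, where $\sigma_b(x)=(x-b)_+$ coordinatewise. They have $L$ hidden layers, width vector $W$ and at most $S$ non-zero parameters, each of modulus at most $B$. Fix $\eps\in(0,\beta)$ and set
\begin{equation}\label{eq:param}
h=n^{\eps-\beta},\qquad
S_i=\big\lfloor n^{\eps d}(h\vee\sqrt{\tau_i})^{-d}\big\rfloor=\big\lfloor n^{d\beta}\wedge\tau_i^{-d/2}n^{\eps d}\big\rfloor.
\end{equation}
With $W_i=(D+1,S_i,\dots,S_i,D)$ and $L=\lceil C\log n\rceil$, for a sufficiently large $C=C(\alpha,d,D,\eps)$, our classes are
\begin{equation}\label{eq:class}
\cS_i=\Big\{\varphi\in\Phi(L,W_i,S_i,1):\ |\varphi|\le3\sqrt{D\log n/\tau_i}\ \text{ on }\X\times I_i\Big\}.
\end{equation}
They are compact in the uniform norm, so empirical minimisers exist.

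\subsection{Error decomposition}

At noise level $t$ the backward process has only a distance of about $\sqrt t$ left to travel. Score errors at that level are discounted accordingly.

\begin{proposition}\label{prop:decomp}
If $s$ coincides on each $[t_{i-1},t_i)$ with an element of $\cS_i$, then
\[
\cW_1(\mu,\mu^s)\lesssim n^{-(\alpha+1)\beta}+\sqrt{\log n}\,\sum_{i=1}^K\sqrt{\tau_i\,\cE_i(s)}.
\]
\end{proposition}

The score errors of $\widehat s_n$ obey an oracle inequality of the usual kind; compare \cite{oko,holk24,yakovlev}.

\begin{lemma}\label{lem:oracle}
For each $i$, we have $\E\,\cE_i(\widehat s_n)\lesssim\inf_{s\in\cS_i}\cE_i(s)+S_i(\log n)^4/n$.
\end{lemma}

Both statements are proved in Appendix~\ref{app:rate}.

\subsection{Score approximation}\label{sec:approx}

\begin{theorem}\label{thm:approx}
Under \ref{H1}--\ref{H3}, for each $i$,
\[
\inf_{s\in\cS_i}\cE_i(s)\lesssim(\log n)^2\big(h^{2\alpha}\one_{\{t_i\le h^2\}}+n^{-1}\big).
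\]
\end{theorem}

We construct an explicit formula for $s$ and turn it into a network only at the end. By a \emph{circuit} we mean a directed acyclic graph with $n^{O(1)}$ edges whose paths have length $O(1)$. Its inputs have modulus at most $n$. Every other node applies to its predecessors either an affine function with coefficients of modulus at most $n^{O(1)}$, or one of the operations
\[
a_+,\qquad ab,\qquad e^{-a_+},\qquad(a\vee n^{-2})^{-1/2}.
\]
Its \emph{size} is the number of edges. Since $\Tl\ge n^{-2}$, a circuit of bounded size can compute $t^{\pm1/2}$ and $\gamma_t(x)$ for $t\in[\Tl,\Tu]$. It can also compute minima, maxima and $1/(a\vee n^{-2})$.

\begin{lemma}\label{lem:circuit}
Fix $\eta>0$. A circuit of size $N$ is uniformly approximated within $1/n$ by a ReLU network of depth $O(\log n)$ with $O(Nn^\eta)$ non-zero parameters, all in $[-1,1]$.
\end{lemma}

This follows from a standard approximation theorem for fixed smooth functions; see Appendix~\ref{app:nets}. The circuit for Theorem~\ref{thm:approx} is built in Appendix~\ref{app:approx}, in four steps.
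\begin{enumerate}
\item We reduce the problem to approximating $(\pi_t,\sqrt t\,\nabla\pi_t)$ on $\R^D$.
\item When $\sqrt t$ is at least about $h$, we replace $\mu$ by a measure with about $t^{-d/2}$ atoms.
\item We describe the density on each cube of side $3h$ by a bounded number of coefficients.
\item When $\sqrt t$ is smaller, the Gaussian kernel essentially sees only one such cube. We look up its coefficients once, and replace the Gaussian by a measure with about $h^{-d}$ atoms.
\end{enumerate}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H3}, let $\Tl,\Tu$ be given by \eqref{eq:T}, and let $\delta>0$. Take the classes \eqref{eq:class} with $\eps=(\delta\wedge1)\beta/(\alpha+2)$. They satisfy
\[
L\lesssim\log n,\qquad B=1,\qquad\|W_i\|_\infty\vee S_i\lesssim n^{\frac d{2\alpha+d}}\wedge\big[(t_i\wedge1)^{-\frac d2}n^{\frac{\delta d}{2\alpha+d}}\big],
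\]
and for all large $n$,
\[
\E\,\cW_1(\mu,\mu^{\widehat s_n})\lesssim
\begin{cases}
n^{-\frac{\alpha+1-\delta}{2\alpha+d}},&d\ge2,\\
n^{-\frac12+\frac\delta{2\alpha+1}},&d=1.
\end{cases}
\]
\end{theorem}

These network sizes are within all the bounds required in \cite[Section~3.3]{holk26}.

\begin{proof}
The size bounds follow from \eqref{eq:param} and $\eps\le\delta\beta$. By Lemma~\ref{lem:oracle} and Theorem~\ref{thm:approx},
\[
\tau_i\,\E\,\cE_i(\widehat s_n)\lesssim(\log n)^4\big(h^{2\alpha+2}+\tau_iS_i/n\big),\qquad
\tau_iS_i/n\le n^{\eps d-1}(h\vee\sqrt{\tau_i})^{2-d}.
\]
For $d\ge2$ the last expression is at most $n^{\eps d-1}h^{2-d}=n^{-2\alpha\beta}h^2\le h^{2\alpha+2}$. For $d=1$ it is at most $n^{\eps-1}$. Proposition~\ref{prop:decomp}, Jensen's inequality and $K\lesssim\log n$ now give
\[
\E\,\cW_1(\mu,\mu^{\widehat s_n})\lesssim(\log n)^{7/2}\big(h^{\alpha+1}+\one_{\{d=1\}}n^{(\eps-1)/2}\big).
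\]
The claim follows because $h^{\alpha+1}=n^{(\alpha+1)(\eps-\beta)}$ and $(\alpha+1)\eps<\delta\beta$. For $d=1$ we also use $(\alpha+1)\beta>1/2$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{One-dimensional data}
The final summation in \cite[Section~3.3]{holk26} bounds $(t_i\wedge1)^{(2-d)/4}$ by its value at the smallest time, which requires $d\ge2$. For $d=1$ the difficulty of estimating the mean of $\mu$ is an obstruction, even if the constant in the bound may depend on $\mu$.

\begin{proposition}\label{prop:one}
Let $d=1$. There is a family $(\mu_\theta)_{|\theta|\le1}$ supported in the interior of $\X$, satisfying \ref{H1}--\ref{H3} with common constants, with the following property. For any sequence of estimators $\widehat\mu_n$ and any $\zeta>1/2$, the risk $r_n(\theta)=\E_\theta\cW_1(\mu_\theta,\widehat\mu_n)$ fails to be $O(n^{-\zeta})$ for some fixed $\theta$.
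\end{proposition}

\begin{proof}
On a segment of length $1/2$ inside the cube, parametrised by $|u|\le1/4$, take densities proportional to $(1-16u^2)^\alpha(1+\theta u)$. The normalising constant does not depend on $\theta$, and the hypotheses hold with $c_0=\alpha+1$. Comparing means gives $\cW_1(\mu_\theta,\mu_{\theta'})\gtrsim|\theta-\theta'|$. Also $\KL(\mu_\theta\|\mu_{\theta'})\le\chi^2(\mu_\theta\|\mu_{\theta'})\le(\theta-\theta')^2/12$. If $|\theta-\theta'|=n^{-1/2}$, the two laws of the sample are therefore at total variation distance at most $1/2$, by Pinsker's inequality. Hence
\[
r_n(\theta)+r_n(\theta')\ge\tfrac12\cW_1(\mu_\theta,\mu_{\theta'})\gtrsim n^{-1/2}.
\]
Each $r_n$ is continuous. If $\sup_nn^\zeta r_n(\theta)$ were finite for every $\theta$, Baire's theorem would make it bounded on an interval, contradicting the last display.
\end{proof}

\paragraph{The role of the assumptions}
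The proof does not use the lower bounds on balls in \ref{H1}, and it uses only $2\alpha$ derivatives in \ref{H3}. Note that \ref{H3} is a one-sided condition. A density proportional to $\dist(\cdot,\partial M)^\alpha$ near a smooth boundary satisfies it, although its extension by zero is not even $C^\alpha$. The argument in \cite[Appendix~B.1]{holk26} integrates by parts across $\partial M$, and so uses smoothness of that extension. Lemma~\ref{lem:signs} allows us to work with \ref{H3} as stated, on any Lipschitz support.

\paragraph{Related approximation schemes}
Approximating the score by a clipped quotient of diffused local polynomials goes back to \cite{oko}. Replacing a mixing measure by a discrete one with the same moments is classical for Gaussian mixtures \cite{ghosal}. The closest precedent for our large-time step is \cite{mu}, where local moments of the data distribution are stored in the network. Gao and Jiao \cite{gao} treat large times through analyticity, and also use the Gaussian version of Lemma~\ref{lem:moments}. These works concern unreflected noise. We have not seen Descartes' rule used for score approximation before.

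\appendix

\section{Proofs for Section~\ref{sec:prob}}\label{app:prob}

\begin{proof}[Proof of Lemma~\ref{lem:images}]
Let $f(x)=\prod_k\cos(\pi j_kx_k)$ with integers $j_k\ge0$. The function $f*\gamma_r=e^{-\pi^2|j|^2r/2}f$ solves the heat equation and has zero normal derivative on each face of $\X$. It\^o's formula and the $\Gamma$-invariance of $f$ give
\[
\E[f(X_t)\mid X_0=y]=e^{-\pi^2|j|^2t/2}f(y)=f*\gamma_t(y)=\int_\X f(x)\sum_g\gamma_t(gx-y)\dd x.
\]
These functions $f$ span a dense subspace of $C(\X)$, so both formulas for $q_t$ follow. The other claims are obtained by integrating against $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
By Lemma~\ref{lem:images}, $\sqrt t\,|s_0(x,t)|$ is at most the mean of $|gx-y|/\sqrt t$ under the probability weights $\gamma_t(gx-y)\mu(\mathrm dy)/p_t(x)$ on pairs $(g,y)$. Apply Jensen's inequality, multiply by $p_t(x)$ and integrate over $\X$. Since the cubes $g\X$ tile $\R^D$, the resulting bound is $\iint\psi(|x-y|/\sqrt t)\gamma_t(x-y)\dd x\,\mu(\mathrm dy)=\E\,\psi(|Z|)$.
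\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let $V$ be a reflected Brownian motion driven by $B$ and started from the uniform law, which is invariant by Lemma~\ref{lem:images}. The driftless equation has a pathwise unique solution \cite{tanaka}. By Girsanov's theorem, \eqref{eq:back} therefore has a weak solution that is unique in law, and $\PP^s$ is obtained by weighting $V$ with the value at $r=\Tu-\Tl$ of the martingale
\[
m^s_r=p_{\Tu}(V_0)\exp\Big(\int_0^rs(V_v,\Tu-v)\cdot\mathrm dB_v-\frac12\int_0^r|s(V_v,\Tu-v)|^2\dd v\Big).
\]
Taking the expected logarithm of the ratio of two such weights gives (b).

On $\X\times[\Tl,\Tu]$ the function $p_t(x)$ is smooth and positive, solves the heat equation and has zero normal derivative. It\^o's formula applied to $\log p_{\Tu-r}(V_r)$ gives $m_r^{s_0}=p_{\Tu-r}(V_r)$. Since $V_r$ is uniform, this proves (a).

For (c), write one coordinate of a reflected path as $y=f+k$, where $k$ is the reflection term. Suppose $a<b$ and $y_b>y_a$, and let $r$ be the last time in $[a,b]$ with $y_r=y_a$. The path is positive on $(r,b]$, so $k$ does not increase there, and $y_b-y_a\le f_b-f_r$. The case $y_b<y_a$ is symmetric. Hence $|y_b-y_a|$ is at most the oscillation of $f$ on $[a,b]$, and Doob's inequality gives both bounds.
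\end{proof}

\section{Proofs for Section~\ref{sec:rate}}\label{app:rate}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Let $\PP_i$ be the backward law started from $p_{\Tu}$ that uses $s_0$ at noise levels $t\ge t_i$ and $s$ at levels $t<t_i$. Under $\PP_0$ the output has density $p_{\Tl}$, which is within $O(\sqrt{\Tl})$ of $\mu$ in $\cW_1$ by Lemma~\ref{lem:paths}(c). The law $\PP_K$ differs from that of the sampler only in its initial distribution. Its output is therefore within $\sqrt D\,\|p_{\Tu}-1\|_\infty\lesssim e^{-\pi^2\Tu/2}$ of $\mu^s$. By \eqref{eq:T}, both errors are $O(n^{-(\alpha+1)\beta})$.

It remains to compare $\PP_{i-1}$ and $\PP_i$. Under $\PP_{i-1}$ the variable $\xi_t$ has density $p_t$ for $t\in I_i$, so $\KL(\PP_{i-1}\|\PP_i)=\cE_i(s)/2$. Let $f$ be $1$-Lipschitz and put $F=f(\xi_{\Tl})-f(\xi_{t_i})$. Since $\xi_{t_i}$ has the same law under both measures, the Cauchy--Schwarz inequality gives
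\begin{align*}
|\E_if(\xi_{\Tl})-\E_{i-1}f(\xi_{\Tl})|
&=\Big|\int F\,\big(\sqrt{\mathrm d\PP_i}+\sqrt{\mathrm d\PP_{i-1}}\big)\big(\sqrt{\mathrm d\PP_i}-\sqrt{\mathrm d\PP_{i-1}}\big)\Big|\\
&\le\big(\E_iF^2+\E_{i-1}F^2\big)^{1/2}\,\cE_i(s)^{1/2},
\end{align*}
where we used $\int(\sqrt{\mathrm d\PP_i}-\sqrt{\mathrm d\PP_{i-1}})^2\le\KL(\PP_{i-1}\|\PP_i)$.

Both second moments are $O(\tau_i\log n)$. For $t_i>1$ this holds because $|F|\le\sqrt D$. For $t_i\le1$ it follows from Lemma~\ref{lem:paths}(c), since $\int_{\Tl}^{t_i}|s|\dd t\lesssim\sqrt{t_i\log n}$ by \eqref{eq:class}, and
\[
\E_{i-1}\Big(\int_{I_i}|s_0(\xi_t,t)|\dd t\Big)^2\le t_i\int_{I_i}\frac Dt\dd t\le Dt_i
\]
by Lemma~\ref{lem:moments}. Take the supremum over $f$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We drop the index $i$ and write $\|f\|_y^2=\int_I\E[|f(X_t,t)|^2\mid X_0=y]\dd t$. Lemma~\ref{lem:moments} for a point mass gives $\|\nabla\log q_\cdot(y,\cdot)\|_y^2\le D$. Hence there is $b\asymp(\log n)^2$ such that, for $s,s'\in\cS$,
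\begin{equation}\label{eq:loss}
0\le L_s(y)\le b,\qquad|L_s(y)-L_{s'}(y)|\le2\sqrt b\,\|s-s'\|_y.
\end{equation}
Fix $s^*\in\cS$ and put $f_s=L_s-L_{s^*}$. The score $s_0(X_t,t)$ is the conditional mean of $\nabla\log q_t(X_0,X_t)$ given $X_t$, as one sees by differentiating $p_t=\int q_t(y,\cdot)\mu(\mathrm dy)$; cf.\ \cite{vincent}. Together with \eqref{eq:loss} this yields
\[
\E f_s(Y_1)=\cE(s)-\cE(s^*),\qquad\E f_s(Y_1)^2\le8b\,\big(\cE(s)+\cE(s^*)\big).
\]
Let $\lambda=1/(16b)$. From $e^{-a}\le1-a+a^2$ for $|a|\le1$ and independence, we get
\[
\E e^{n\lambda G_s}\le1,\qquad\text{where}\quad G_s=\frac{\cE(s)-3\cE(s^*)}2-\frac1n\sum_{j=1}^nf_s(Y_j).
\]

A network in $\cS$ is specified by $S$ positions, chosen among $n^{O(1)}$, and $S$ values in $[-1,1]$. Its output on $\X\times I$ is $n^{O(L)}$-Lipschitz in these values. Thus $\cS$ contains a $1/n$-net $\mathcal G$ for the uniform norm with $\log|\mathcal G|\lesssim S(\log n)^2$. Jensen's inequality gives $\E\max_{s\in\mathcal G}G_s\le\log|\mathcal G|/(n\lambda)$, and by \eqref{eq:loss} passing to the net changes $G_s$ by $O(b/n)$. Since $\sum_jf_{\widehat s_n}(Y_j)\le0$, we conclude that $\E\,\cE(\widehat s_n)\le3\cE(s^*)+O(bS(\log n)^2/n)$.
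\end{proof}

\subsection{Proof of the approximation theorem}\label{app:approx}

Fix $i$ and set $R=2\sqrt{\log n}$. In any fixed dimension, a standard Gaussian vector satisfies
\begin{equation}\label{eq:tail}
\E\big[(1+|Z|)^2\one_{\{|Z|>R\}}\big]\le e^{-R^2/4}\,\E\big[(1+|Z|)^2e^{|Z|^2/4}\big]\lesssim n^{-1}.
\end{equation}
To measure an error $e\ge0$ relative to a density value $a\ge0$, we use a variant of Le Cam's triangular divergence,
\[
\Delta(e,a)=\frac{e^2}{e+a},\qquad\Delta(0,0)=0.
\]
This function is increasing in $e$, decreasing in $a$, $1$-Lipschitz in each variable and homogeneous of degree one. It satisfies $\Delta(\lambda e,a)\le\lambda^2\Delta(e,a)$ for $\lambda\ge1$, and
\begin{equation}\label{eq:Delta}
\tfrac12\big(a\wedge e^2/a\big)\le\Delta(e,a)\le e\wedge e^2/a,\qquad
\Delta\Big(\int e\dd\nu,\int a\dd\nu\Big)\le\int\Delta(e,a)\dd\nu
\end{equation}
for every positive measure $\nu$. The last inequality is Cauchy--Schwarz.

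\paragraph{Step 1: reduction to the Gaussian convolution}
Let
\[
U(x,t)=\big(\pi_t(x),\sqrt t\,\nabla\pi_t(x)\big)=\int k_t(x-y)\,\mu(\mathrm dy),\qquad k_t(x)=\big(1,-x/\sqrt t\big)\gamma_t(x).
\]

\begin{lemma}\label{lem:fold}
Suppose that $\widehat U$ is computed by a circuit of size $N$ and that
\begin{equation}\label{eq:goal}
\int_{\R^D}\Delta\big(|\widehat U(x,t)-U(x,t)|,\pi_t(x)\big)\dd x\le\eta\qquad\text{for }t\in I_i.
\end{equation}
Then a circuit of size $O(N(\log n)^D)$ computes a function $s$ on $\X\times I_i$ with coordinates bounded by $R/\sqrt{t_{i-1}}$ and $\cE_i(s)\lesssim R^2(\eta+n^{-1})$.
\end{lemma}

\begin{proof}
Put $(a,b)=(p_t,\sqrt t\,\nabla p_t)$. By Lemma~\ref{lem:images}, $(a,b)(x)=\sum_{g\in\Gamma}\operatorname{diag}(1,J_g)\,U(gx,t)$. Let $\Gamma_n$ consist of the $O((\log n)^D)$ elements with $\dist(g\X,\X)\le R\sqrt{\Tu}$. Define $(\widehat a,\widehat b)$ by summing over $\Gamma_n$ only, with $\widehat U$ in place of $U$, and then replacing the first coordinate by its maximum with $n^{-2}$. With $\cl$ the projection onto $[-R,R]^D$, set
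\[
s=t^{-1/2}\cl(\widehat b/\widehat a).
\]
This function has the required size and bound.

Let $e=|(\widehat a,\widehat b)-(a,b)|$. By \eqref{eq:Delta} and the monotonicity and Lipschitz properties of $\Delta$,
\[
\Delta(e,a)(x)\le\sum_{g\in\Gamma_n}\Delta(|\widehat U-U|,\pi_t)(gx)+\sum_{g\notin\Gamma_n}|U(gx,t)|+n^{-2}.
\]
Integrating over $\X$ and using \eqref{eq:tail} for the second sum gives $\int_\X\Delta(e,a)\lesssim\eta+n^{-1}$.

Now $a\cl(b/a)$ is the projection of $b$ onto $[-Ra,Ra]^D$, so it is $O(R)$-Lipschitz in $(a,b)$. Consequently $a\,|\cl(\widehat b/\widehat a)-\cl(b/a)|\lesssim R\,(e\wedge a)$, and \eqref{eq:Delta} gives
\[
a\,|\cl(\widehat b/\widehat a)-\cl(b/a)|^2\lesssim R^2\Delta(e,a).
\]
Since $b/a=\sqrt t\,s_0$, Lemma~\ref{lem:moments} with $\psi(r)=(r-R)_+^2$ and \eqref{eq:tail} give $\int_\X a\,|\cl(b/a)-b/a|^2\lesssim n^{-1}$. Hence $t\,\E|(s-s_0)(X_t,t)|^2\lesssim R^2(\eta+n^{-1})$. Finally, $\int_{I_i}\mathrm dt/t\le\log2$.
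\end{proof}

From now on we use the coordinates $u\mapsto v_0+Au$ to regard $M$ as a subset of $\R^d$, contained in the ball of radius $\sqrt D$. We write $p$ for the extension of $p_0$ by zero. By \ref{H2}, $p\in H^\alpha(\R^d)$. Having compact support, it also lies in $W^{\alpha,1}(\R^d)$.

\paragraph{Step 2: cubature and large times}
The following lemma is a piecewise form of Tchakaloff's theorem \cite{bayer}.

\begin{lemma}\label{lem:cub}
Let $\lambda$ be a measure of mass at most one on the ball $\{|z|\le\rho\}\subset\R^d$. Let $0<r\le\rho$ and fix $k\in\mathbb N$. There is a positive measure $\nu$ of the same mass, carried by $O((\rho/r)^d)$ points of the ball, such that
\[
\Big\|\int lF\dd(\nu-\lambda)\Big\|\lesssim r^k\sup_{|z|\le\rho}|l(z)|\,\sup_{z\in\R^d}\|\nabla^kF(z)\|
\]
for every affine $l\colon\R^d\to\R$ and every $C^k$ map $F$ from $\R^d$ to a Banach space.
\end{lemma}

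\begin{proof}
Partition the ball by a grid of cubes of side $r$. On a piece of positive mass, the $\lambda$-average of the vector of monomials of degree at most $k$ lies in the convex hull of its values. By Carath\'eodory's theorem it is a convex combination of $O(1)$ such values. This defines $\nu$ on the piece, with the same moments as $\lambda$ up to degree $k$. Subtracting from $F$ its Taylor polynomial of degree $k-1$ on each piece does not change the integral, and leaves a remainder of norm $O(r^k\sup\|\nabla^kF\|)$.
\end{proof}

Suppose that $t_i>h^2/R^2$. Apply Lemma~\ref{lem:cub} to $\lambda=p(u)\dd u$, with $r=n^{-\eps/2}\sqrt{\tau_i}$ and $k=\lceil2/\eps\rceil$, and put
\[
\widehat U(x,t)=\int k_t(x-v_0-Au)\,\nu(\mathrm du).
\]
The $k$-th derivatives of the $L^1(\R^D)$-valued map $u\mapsto k_t(\cdot-v_0-Au)$ have norm $O(t^{-k/2})$. Hence $\|\widehat U-U\|_{L^1}\lesssim(r/\sqrt t)^k\lesssim n^{-1}$ for $t\in I_i$. Since $\Delta(e,a)\le e$, condition \eqref{eq:goal} holds with
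\begin{equation}\label{eq:large}
\eta\lesssim n^{-1},\qquad N\lesssim r^{-d}\le R^dn^{\eps d/2}(h\vee\sqrt{\tau_i})^{-d}.
\end{equation}

\paragraph{Step 3: a local description of the density}
Where $p$ is small we need accuracy $h^{2\alpha}$. A Taylor polynomial provides this on one side of $\partial M$, but we must also know which side a point is on. Along a line crossing $\partial M$, the density has a zero of order $\alpha$ at the crossing. For a polynomial of degree less than $2\alpha$, such a zero accounts for more than half of the roots, so Descartes' rule of signs tells on which side it lies. The next lemma is a quantitative version of this observation, proved by a classical argument for Descartes' rule.

\begin{lemma}\label{lem:signs}
There is a map $\Psi\colon\R^{2\alpha}\to[0,\infty)$, a finite composition of linear maps and positive parts, with the following properties.
\begin{enumerate}[label=(\alph*)]
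\item $\Psi(a,\dots,a)=a_+$ for all $a\in\R$.
\item If $\sum_{j=0}^{2\alpha-1}b_jw^j$ is divisible by $(w-\theta)^\alpha$, where $|\theta|\le1$, then $\Psi(b)=(b_0)_+\one_{\{\theta\le0\}}$.
\end{enumerate}
In particular, $\Psi$ is Lipschitz and positively homogeneous.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of vectors $\sigma\in\{\pm1\}^{2\alpha}$, indexed by $0\le j<2\alpha$, with at least $\alpha$ sign changes. For each sign vector $\omega\notin\Sigma$, choose a polynomial $r_\omega$ of degree less than $\alpha$ with $\omega_jr_\omega(j)\ge1$ for all $j$. This is possible by placing one root at each sign change. With $C_1=2\max_{\omega,j}|r_\omega(j)|$ and $a_-=(-a)_+$, define
\[
\Psi(b)=(b_0)_+\wedge\min_{\sigma\in\Sigma}C_1\sum_j(\sigma_jb_j)_-.
\]
Every $\sigma\in\Sigma$ has a negative entry, which gives (a).

For (b), apply the operator $r_\omega(w\frac{\mathrm d}{\mathrm dw})$ to the polynomial and evaluate at $\theta$. The operator has order less than $\alpha$, so
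\begin{equation}\label{eq:signs}
\sum_jr_\omega(j)\,b_j\theta^j=0\qquad\text{for every }\omega\notin\Sigma.
\end{equation}
Let $\theta>0$, and choose $\omega$ with $\omega_jb_j=|b_j|$ for all $j$. If $\omega\in\Sigma$, then $\Psi(b)=0$ by definition. Otherwise all terms in \eqref{eq:signs} are non-negative, so $b=0$ and again $\Psi(b)=0$.

Let $\theta\le0$ and $\sigma\in\Sigma$. The vector $\omega_j=(-1)^j\sigma_j$ has at most $(2\alpha-1)-\alpha$ sign changes, so $\omega\notin\Sigma$. With $m_j=|r_\omega(j)||\theta|^j$, equation \eqref{eq:signs} reads $\sum_jm_j\sigma_jb_j=0$. Since $m_0\ge1$ and $m_j\le C_1/2$,
\[
|b_0|\le\sum_jm_j|b_j|=2\sum_jm_j(\sigma_jb_j)_-\le C_1\sum_j(\sigma_jb_j)_-.
\]
Thus $\Psi(b)=(b_0)_+$.
\end{proof}

\begin{lemma}\label{lem:local}
There are functions $c_m\colon\R^d\to\R^{2\alpha}$, indexed by the multi-indices with $|m|<2\alpha$ and computed by a circuit of size $O(h^{-d})$, such that $\widehat p(u,v)=\Psi\big(\sum_mc_m(u)(u+v)^m\big)$ satisfies
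\[
\sup_{|v|\le h}\int_{\R^d}\Delta\big(|\widehat p(u,v)-p(u+v)|,\,p(u+v)\big)\dd u\lesssim h^{2\alpha}.
\]
\end{lemma}

\begin{proof}
We use two standard facts.
\begin{itemize}
\item On a bounded Lipschitz domain, every $W^{k,\infty}$ function extends to an element of $W^{k,\infty}(\R^d)$ \cite[Chapter~VI, Theorem~5]{stein}.
\item On a cube $Q$ of side $\asymp h$, every $f\in H^\alpha(Q)$ is within $O(h^\alpha\|f\|_{H^\alpha(Q)})$ in $L^2(Q)$ of a polynomial of degree less than $\alpha$. This is the Bramble--Hilbert lemma \cite[Lemma~4.3.8]{brenner}.
\end{itemize}
Apply the first fact to $p_0$ times a smooth cutoff. By \ref{H3} and $\kappa\ge2\alpha$, we obtain $\bar p\in W^{2\alpha,\infty}(\R^d)$ with $p=\bar p\,\one_M$ on $(\partial M)_{3\eps_M/4}$. The derivatives of $\bar p$ of order less than $\alpha$ are continuous and have zero trace by \ref{H2}, so they vanish on $\partial M$.

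Partition $\R^d$ into cubes $Q$ of side $h$, and let $Q^+$ be the concentric closed cube of side $3h$. We first construct polynomial maps $P_Q\colon\R^d\to\R^{2\alpha}$, of degree less than $2\alpha$ and with coefficients of size at most $n^{O(1)}$, such that
\begin{equation}\label{eq:local}
\sum_Q\int_{Q^+}\Delta\big(|\Psi(P_Q)-p|,p\big)\lesssim h^{2\alpha}.
\end{equation}
If $Q^+$ misses $M$, take $P_Q=0$. There are $O(h^{-d})$ other cubes, of three kinds.

\emph{(i) $Q^+$ is not contained in $(\partial M)_{3\eps_M/4}$.} For large $n$ we then have $p\ge p_{\min}$ on $Q^+$. Take $P_Q=(T,\dots,T)$, where $T$ is the Bramble--Hilbert polynomial of $p$ on $Q^+$. Its coefficients are at most $n^{O(1)}$ because $\|T\|_{L^2(Q^+)}\lesssim1$. Since $\Psi(P_Q)=T_+$ and $\Delta(e,a)\le e^2/a$, this cube contributes $O(h^{2\alpha}\|p\|^2_{H^\alpha(Q^+)})$ to \eqref{eq:local}.

In the other two cases, let $T$ be the Taylor polynomial of $\bar p$ of degree $2\alpha-1$ at the centre of $Q$. We show that $|\Psi(P_Q)-p|\lesssim h^{2\alpha}$ on $Q^+$. As $\Delta(e,a)\le e$, each such cube then contributes $O(h^{2\alpha+d})$.

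\emph{(ii) $Q^+$ is contained in $(\partial M)_{3\eps_M/4}$ and misses $\partial M$.} Here $p=\bar p$ on $Q^+$, and $P_Q=(T,\dots,T)$ works.

\emph{(iii) $Q^+$ meets $\partial M$.} The boundary is covered by finitely many open sets in which $M$ is the region above a Lipschitz graph. Hence, for large $n$, there is a vector $\ell$ with $|\ell|\lesssim h$, pointing upwards in one of these sets, with the following property. For each $y\in Q^+$ there is $\theta\in[-1,1]$ with $y+\theta\ell\in\partial M$, and $y\in M$ if and only if $\theta\le0$. Let $P_Q(y)$ be the coefficient vector of $w\mapsto T(y+w\ell)$.

Fix $y$. Let $\sum_jb_jw^j$ be the Taylor polynomial of degree $2\alpha-1$ of $w\mapsto\bar p(y+w\ell)$ at the point $\theta$. It is divisible by $(w-\theta)^\alpha$, so $\Psi(b)=(b_0)_+\one_M(y)$ by Lemma~\ref{lem:signs}. Both this polynomial and $T(y+w\ell)$ are within $O(h^{2\alpha})$ of $\bar p(y+w\ell)$ for $|w|\le1$. By equivalence of norms on polynomials of bounded degree,
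\[
|P_Q(y)-b|+|b_0-\bar p(y)|\lesssim h^{2\alpha}.
\]
Since $\Psi$ is Lipschitz and $p(y)=\bar p(y)_+\one_M(y)$, we get $|\Psi(P_Q(y))-p(y)|\lesssim h^{2\alpha}$.

The cubes $Q^+$ have bounded overlap, so summing the contributions proves \eqref{eq:local}.

It remains to look up the right cube. The function $\chi_Q(u)=1\wedge\frac nh\dist(u,\R^d\setminus Q)$ is computed by a circuit of bounded size. It vanishes outside $Q$ and equals one on all but a fraction $O(1/n)$ of $Q$. Let $c_m(u)$ be the coefficient of $y^m$ in $\sum_Q\chi_Q(u)P_Q(y)$. For $u\in Q$ and $|v|\le h$ we have $y=u+v\in Q^+$ and $\widehat p(u,v)=\chi_Q(u)\Psi(P_Q(y))$. Therefore
\[
|\widehat p(u,v)-p(y)|\le|\Psi(P_Q(y))-p(y)|+(1-\chi_Q(u))\,p(y).
\]
As $p$ is bounded and compactly supported, the last term adds $O(1/n)$ to \eqref{eq:local}, and $1/n\le h^{2\alpha}$.
\end{proof}

\paragraph{Step 4: small times}
Suppose that $t_i\le h^2/R^2$. Write $x=v_0+Au+w$ with $A^\top w=0$. Let $\gamma_t^\perp$ be the centred Gaussian density of variance $t$ on $\ker A^\top$, read as $1$ if $d=D$, and let $\mathcal N=N(0,I_d)$. Substituting $y=v_0+A(u+\sqrt tz)$ in the definition of $U$ gives
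\[
U(x,t)=\gamma_t^\perp(w)\int\big(1,Az-w/\sqrt t\big)\,p(u+\sqrt tz)\,\mathcal N(\mathrm dz).
\]
Apply Lemma~\ref{lem:cub} to the restriction of $\mathcal N$ to $\{|z|\le R\}$, with $r=h$ and $k=\alpha$, and put
\[
\widehat U(x,t)=\gamma_t^\perp(w)\int\big(1,Az-w/\sqrt t\big)\,\widehat p(u,\sqrt tz)\,\nu(\mathrm dz).
\]
The coefficients $c_m(u)$ are computed once and shared by all $O((R/h)^d)$ atoms, each of which needs $O(1)$ further operations. So $\widehat U$ is computed by a circuit of size $O((R/h)^d)$.

There are two errors, from the local description and from the cubature:
\begin{align*}
e_1(u)&=\int|\widehat p(u,\sqrt tz)-p(u+\sqrt tz)|\,\nu(\mathrm dz),\\
e_2(u)&=\Big|\int(1,z)\,p(u+\sqrt tz)\,(\nu-\mathcal N)(\mathrm dz)\Big|.
\end{align*}
Since $p\in W^{\alpha,1}(\R^d)$, the map $z\mapsto p(\cdot+\sqrt tz)$ is $C^\alpha$ with values in $L^1(\R^d)$, and its derivatives of order $\alpha$ have norm $O(t^{\alpha/2})$. Lemma~\ref{lem:cub}, \eqref{eq:tail} and $R\sqrt t\le h$ give
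\[
\int e_2\dd u\lesssim R(h\sqrt t)^\alpha+n^{-1}\lesssim h^{2\alpha}.
\]
Let $a(u)=\int p(u+\sqrt tz)\,\mathcal N(\mathrm dz)$, so that $\pi_t(x)=\gamma^\perp_t(w)a(u)$. Replacing $\mathcal N$ by $\nu$ changes $a(u)$ by at most $e_2(u)$. The Lipschitz property of $\Delta$ and \eqref{eq:Delta} therefore give
\[
\Delta(e_1+e_2,a)(u)\le2e_2(u)+\int\Delta\big(|\widehat p(u,\sqrt tz)-p(u+\sqrt tz)|,\,p(u+\sqrt tz)\big)\,\nu(\mathrm dz).
\]
All atoms of $\nu$ satisfy $|\sqrt tz|\le h$, so Lemma~\ref{lem:local} yields $\int\Delta(e_1+e_2,a)\dd u\lesssim h^{2\alpha}$.

Finally, $|\widehat U-U|\le\gamma_t^\perp(w)(1+R+|w|/\sqrt t)(e_1+e_2)(u)$. By the scaling properties of $\Delta$,
\[
\int_{\R^D}\Delta(|\widehat U-U|,\pi_t)\dd x\le\int\gamma_t^\perp(w)\Big(1+R+\frac{|w|}{\sqrt t}\Big)^2\dd w\int\Delta(e_1+e_2,a)\dd u.
\]
Thus \eqref{eq:goal} holds with
\begin{equation}\label{eq:small}
\eta\lesssim R^2h^{2\alpha},\qquad N\lesssim(R/h)^d=R^d(h\vee\sqrt{\tau_i})^{-d}.
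\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
In both \eqref{eq:large} and \eqref{eq:small} we have $N\lesssim R^dn^{-\eps d/2}S_i$. Lemma~\ref{lem:fold} gives a circuit of size $O(N(\log n)^D)$ whose score error is as claimed. Lemma~\ref{lem:circuit}, with exponent $\eps/4$, approximates it within $1/n$ by a network of depth $O(\log n)$ with $o(S_i)$ non-zero parameters. This adds $O(\Tu/n^2)$ to the error bound.

Clip each output coordinate of the network at $\pm R/\sqrt{t_{i-1}}$. This can be done exactly with $O(\log n)$ further layers and parameters (see Appendix~\ref{app:nets}), and it does not increase the distance to the circuit. The output then has norm at most $R\sqrt{2D/t_i}\le3\sqrt{D\log n/\tau_i}$. After deleting unused neurons, no hidden layer is wider than the number of non-zero parameters. Padding with identity layers and zero weights gives an element of $\cS_i$.
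\end{proof}

\section{From circuits to networks}\label{app:nets}

We use the following special case of \cite[Theorem~5]{sh}. Fix $F\in C^\infty([0,1]^m)$ and $k\in\mathbb N$. For all large $J$ and all $l\ge1$, there is a ReLU network with parameters in $[-1,1]$, depth $O(l)$ and $O(Jl)$ non-zero parameters that approximates $F$ uniformly within $O(J2^{-l}+J^{-k/m})$.

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
By induction along the graph, all values in the circuit are bounded by $n^{O(1)}$, and on that range every operation is $n^{O(1)}$-Lipschitz. Paths have bounded length. It therefore suffices to realise each operation within $n^{-C}$, for an arbitrary fixed $C$, with depth $O(\log n)$ and $O(n^{2\eta/3})$ parameters per edge. Carrying values through the $O(\log n)$ layers then costs only a logarithmic factor.

A signed value $a$ can be stored as the pair $(a_+,a_-)$. Keeping two copies of the pair, one layer with weights in $\{0,\pm1\}$ can copy or double the value. So multiplication by $n^{O(1)}$ takes $O(\log n)$ layers and parameters. This realises affine maps and positive parts exactly.

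In the quoted theorem take $J=\lceil n^{\eta/2}\rceil$, $k$ large, and $l$ a large multiple of $\log n$. Any fixed smooth $F$ is then approximated within any prescribed power of $1/n$, using $O(n^{\eta/2}\log n)$ parameters. After an affine rescaling, this covers the product $ab$.

For $f(a)=e^{-a_+}$, put $a_j=j$ and $F(w)=e^{-w}$. For $f(a)=(a\vee n^{-2})^{-1/2}$, put $a_j=2^jn^{-2}$ and $F(w)=(1+w)^{-1/2}$. In both cases, telescoping gives
\[
f(a\wedge a_m)=f(a_0)+\sum_{j<m}f(a_j)\Big[F\Big(1\wedge\frac{(a-a_j)_+}{a_{j+1}-a_j}\Big)-1\Big].
\]
For a suitable $m=O(\log n)$, the left-hand side is within $n^{-C}/2$ of $f(a)$ for all $a$. The right-hand side needs only affine maps, positive parts and $m$ copies of $F$.
\end{proof}

\end{document}
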